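\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The Treves Conjecture up to a Discrete Set]
{The Treves Conjecture Holds up to a Discrete Set for Grushin Type
Operators in Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
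For an arbitrary real analytic map $b$ of $(x,t)\in\R^d\times\R$ we
study H\"ormander operators modeled on
$$
D_{x_1}^2+\dots+D_{x_d}^2+|b(x,t)|^2D_t^2 .
$$
Up to a discrete set, the points where analytic hypoellipticity fails
are shown to be exactly those predicted by the Treves conjecture: they
form the closure of the arcs of $\{b=0\}$ on which $t$ is constant.
Along each such arc the Gevrey index of Derridj and Zuily cannot be
improved. No homogeneity or nondegeneracy of $b$ is assumed. Both
halves of the result are obtained by moving the operator to complex
contours supplied by a Lipschitz stratification. We also show that,
in every dimension, an isolated maximum of the step destroys the
analytic hypoellipticity of the self-adjoint model plus a constant,
for all constants outside a polar set.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and Statement of the Results}

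Let $\Omega$ be an open subset of $\R^d_x\times\R_t$, let
$b=(b_1,\dots,b_N)\colon\Omega\to\R^N$ be real analytic, and put
$V=\sum_jb_j^2$. This paper is about the operators
\begin{equation}\label{eq:P}
\begin{aligned}
P_0&=\sum_{i,k=1}^dD_i\,a_{ik}(x,t)D_k+D_tV(x,t)D_t,\\
P&=P_0+\sum_{i=1}^dc_iD_i+\sum_{j=1}^Nc_j'\,b_jD_t+c_0 .
\end{aligned}
\end{equation}
Here $D=-\sqrt{-1}\,\partial$ and $D_i=D_{x_i}$. All coefficients are
analytic in $(x,t)$, the matrix $(a_{ik})$ is real, symmetric and
positive definite, and $c_i,c_j',c_0$ may be complex.

The sets $t=\mathrm{const}$ are called \emph{leaves}. Our only
assumption on $b$ is that it does not vanish on an open subset of a
leaf. This is H\"ormander's condition for the fields $\partial_{x_i}$,
$b_j\partial_t$, so $P$ is $C^\infty$ hypoelliptic \cite{H67,RS}. The
\emph{step} at $(x,t)$, i.e.\ the length of the brackets needed to
span the tangent space, is one plus the order of vanishing of
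$b(\cdot,t)$ at $x$.

\begin{definition}
For $s\ge1$, a smooth function $u$ is of class $G^s$ if locally
$|\partial^\alpha u|\le C^{|\alpha|+1}\alpha!^s$. We call $P$
\emph{$G^s$ hypoelliptic at $p$} if, on every open subset of some
neighborhood of $p$, each distribution $u$ with $Pu\in G^s$ belongs to
$G^s$. The case $s=1$ is analytic hypoellipticity. The closed set of
points where $P$ is not analytic hypoelliptic is denoted by
$\mathcal S(P)$.
\end{definition}

With $Z=\{b=0\}$, the characteristic set is
$$
\Char(P)=\{(x,t;\xi,\tau)\mid (x,t)\in Z,\ \xi=0,\ \tau\neq0\}.
$$
Treves \cite{Tr99} (see also \cite{BT}) conjectured that a sum of
squares is analytic hypoelliptic exactly when all the strata of the
Poisson stratification of its characteristic set are symplectic. In our
case a stratum has the form $M\times\{\xi=0,\pm\tau>0\}$ with
$M\subset Z$, and the symplectic form restricts to $d\tau\wedge dt$.
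The stratum is therefore symplectic if and only if $M$ is a curve
transverse to the leaves.

\begin{definition}
A \emph{horizontal arc} is a connected one dimensional real analytic
submanifold contained in $Z$ and in a leaf. The closure in $\Omega$ of
the union of the horizontal arcs is denoted by $Z_h$.
\end{definition}

The closure of the projection of the non symplectic strata consists of
$Z_h$ and of the discrete set formed by the $M$ of dimension zero. Our
main result says that, apart from a discrete set, both directions of
the conjecture are true for \eqref{eq:P}.

\begin{theorem}\label{th:main}
There is a set $E\subset Z$, without accumulation points in $\Omega$
and depending only on $b$, such that every operator \eqref{eq:P}
satisfies
$$
Z_h\subset\mathcal S(P)\subset Z_h\cup E .
$$
\end{theorem}

Each inclusion comes from a more precise statement. For the second one
we need a notion of equisingularity.

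\begin{definition}
Let $b$ be a holomorphic map defined near $p\in\C^\nu$. A
\emph{Lipschitz field for $b$ at $p$} is a Lipschitz map $T$ from a
complex neighborhood of $p$ to $\C^\nu$ such that
$|db(z)T(z)|\le C|b(z)|$ there.
\end{definition}

\begin{theorem}\label{th:suff}
Assume that $p\in Z$ is an isolated zero of $b$ in its leaf, and that
the holomorphic extension of $b$ has a Lipschitz field at $p$ whose
$t$-component does not vanish at $p$. If $Pu$ is analytic near $p$,
then so is $u$.
\end{theorem}

\begin{theorem}\label{th:nec}
Let $\gamma$ be a horizontal arc and let $r$ be the minimum of the
step on $\gamma$. If $1\le s<r$, then $P$ is not $G^s$ hypoelliptic at
any point of $\gamma$.
\end{theorem}

A sum of squares of step $r$ is $G^r$ hypoelliptic by Derridj and
Zuily \cite{DZ}. For the sums of squares in our class, Theorem
\ref{th:nec} thus gives the optimal Gevrey index at all but isolated
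points of $\gamma$.

The set $E$ cannot be dropped. For $d=1$ and $b=(x^{q-1},t^a)$ the set
$Z_h$ is empty, and yet the optimal index at the origin is $s_0>1$,
where $s_0^{-1}=1-(q-1)/(aq)$. This is due to M\'etivier \cite{Met}
when $a=1$, $q=2$, and to Bove and Mughetti \cite{BM21} in general;
the latter paper is the starting point of ours. Our last theorem shows
that the same loss of regularity occurs for arbitrary $b$ and $d$,
once a generic constant is added to $P_0$.

\begin{theorem}\label{th:vert}
Let the step at the origin be $r\ge2$. Assume that near the origin,
for some $c,\theta>0$,
\begin{equation}\label{eq:loj}
\sum_{|\alpha|\le r-2}|\partial_x^\alpha b(x,t)|^{r/(r-1-|\alpha|)}
\ge c\,|t|^{1/\theta}.
\end{equation}
If $1\le s<(1-\theta)^{-1}$, the set of $\lambda\in\C$ for which
$P_0+\lambda$ is $G^s$ hypoelliptic at the origin is polar. In
particular it has Hausdorff dimension zero.
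\end{theorem}

Setting $x=0$ shows that $\theta\le1-1/r$. By the \L ojasiewicz
inequality, \eqref{eq:loj} holds for some $\theta$ whenever the nearby
points of step $r$ all lie in the leaf $t=0$. This includes every
isolated maximum of the step and every isolated point of $Z$. For
$b=(x^{q-1},t^a)$ one can take $\theta=(q-1)/(aq)$, and the threshold
is $s_0$.

We do not decide what happens at each point of $E$. In particular we
do not know whether $\lambda=0$ can belong to the polar set of Theorem
\ref{th:vert}.

\medskip
Let us compare these results with earlier work. Analytic
hypoellipticity is known for nondegenerate symplectic characteristic
manifolds (Treves \cite{Tr78}, Tartakoff \cite{Tar}), for symplectic
manifolds of codimension two and constant type (\=Okaji \cite{Ok},
Cordaro and Hanges \cite{CH}), and for certain operators whose
degeneracy has a prescribed form (Grigis and Sj\"ostrand \cite{GS},
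Matsuzawa \cite{Mat}). The first example of failure along a horizontal
arc is that of Baouendi and Goulaouic \cite{BG}; quasihomogeneous
Grushin operators are treated in \cite{Mat}. For isolated points in
two variables see also Christ \cite{Chr}, Chinni \cite{Chi} and
\cite{BM26}.

In its full generality the conjecture is false from dimension four on
\cite{ABM,BM17}; those counterexamples degenerate in two directions.
A three dimensional candidate was proposed in \cite{BM21}. It has the
form \eqref{eq:P}, with
$b=(x_1^{r-1},x_2^{q-1},x_2^{p-1}t^a)$. By Theorem \ref{th:main}, an
operator of the form \eqref{eq:P} can violate the conjecture only at
isolated points, whatever the dimension. The authors of \cite{BM21}
also point out that no candidate for the right stratification is
available in three or more variables. For our class, a Lipschitz
stratification in the sense of Mostowski \cite{Mos} is enough for the
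positive direction.

\medskip
We now outline the proofs. We restrict $P$ to totally real contours,
as in the complex scaling of Sj\"ostrand and Zworski \cite{SZ}. The
use of complex deformations for analytic regularity goes back to
\cite{Sj83,GS}. The energy estimate survives on a contour as long as
$b$ stays almost real there, relative to its own size. Flows of
Lipschitz fields have this property. Section \ref{sec:lip} produces
such fields, and Section \ref{sec:cont} describes how the solution of
the Dirichlet problem depends on the contour.

In Section \ref{sec:suff} a small deformation across the leaves proves
Theorem \ref{th:suff}. For Theorem \ref{th:nec} we deform along the
arc, by almost a right angle. A solution of frequency $\tau$ then
extends holomorphically to a region close to a half disc, and so it
cannot decay along the arc at a rate exceeding $C\tau^{1/r}$. This is
done in Sections \ref{sec:sys}--\ref{sec:end}, and no formal solution
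is needed. In Section \ref{sec:vert} potential theory in $\lambda$
turns hypoellipticity into a constraint on a unitary group, which a
positive commutator contradicts. Two appendices collect standard
estimates.

Throughout, $\|\cdot\|$ is the $L^2$ norm or the operator norm.

\section{Lipschitz Fields}\label{sec:lip}

We use the following consequence of the existence of Lipschitz
stratifications and of their extension property. It is due to
Mostowski \cite{Mos} for complex analytic sets and to Parusi\'nski
\cite{Par} for semianalytic sets; the extension property is
\cite[Proposition 1.5]{Par}.

\begin{theorem}[\cite{Mos,Par}]\label{th:MP}
A compact semianalytic set $A$ has a finite partition into subanalytic
manifolds, called strata, such that every vector tangent to a stratum
is the value of a Lipschitz vector field on $A$ tangent to all the
strata.
\end{theorem}

\begin{proposition}\label{prop:lip}
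Let $b\not\equiv0$ be holomorphic near the closure of a ball
$B\subset\C^\nu$. Then $B\cap b^{-1}(0)$ has a finite partition into
subanalytic sets with the following property: if a $C^1$ curve lies in
one of them, its tangent vector at any point $p$ is the value $T(p)$
of a Lipschitz field for $b$ at $p$.

If $\nu\ge2$, $z=(z',z_\nu)$, and $b$ vanishes on the axis $z'=0$, we
may also require that $T=(T',T_\nu)$ satisfies $T'=0$ on the axis.
\end{proposition}

\begin{proof}
Let $A$ be the union of the graphs over $\overline B$ of the maps $0$
and $b$. Partition $B\cap b^{-1}(0)$ according to the stratum of $A$
containing $(z,0)$. A tangent vector as in the statement extends to a
Lipschitz field $Y$ on $A$ tangent to the strata. Where the two graphs
do not meet, $Y$ is tangent to each of them. By continuity this holds
at all points over $B$. Hence
$$
Y(z,b(z))=(T(z),db(z)T(z))
$$
with $T$ Lipschitz, while the second component of $Y(z,0)$ is zero.
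The Lipschitz condition between these two points gives
$|db\,T|\le C|b|$.

For the last assertion use the graphs of the three maps $(0,0)$,
$(b,0)$ and $(0,z')$. They all contain the axis. Tangency to the first
and the third forces $T'=0$ there.
\end{proof}

A Lipschitz field may be multiplied by a complex valued Lipschitz
function. We use this to normalize one of its components to be $1$.

\begin{remark}
The fields need not be smooth. Take
$$
b=\big(x_1x_2(x_1-x_2)(x_1-tx_2),\ x_1^k,\ x_2^k\big)
$$
with $k$ large, where the cross ratio of four lines varies with $t$.
At $(0,t_0)$, $t_0\ne0,1$, a Lipschitz field is
$\partial_t+\chi(x_1/x_2)x_2\partial_{x_1}$, where
$\chi\in C_0^\infty(\C\setminus\{0,1\})$ equals $1$ near $t_0$.
\end{remark}

\section{The Dirichlet Problem on Complex Contours}\label{sec:cont}

Let $Q\subset\R^\nu$ be open and bounded, and let
$$
L=-\sum\partial_iA_{ik}\partial_k+\sum A_i\partial_i+A_0
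$$
have square matrix coefficients, holomorphic in an open set
$\mathcal U\subset\C^\nu$. A \emph{contour} is a smooth map
$F\colon\overline Q\to\mathcal U$ with $\det dF\neq0$, equal to the
identity outside a compact subset of $Q$. Put
$$
\partial_i^F=\sum_k\big((dF)^{-1}\big)_{ki}\,\partial_k .
$$
Let $L^F$ be obtained from $L$ by replacing $\partial_i$ with
$\partial_i^F$ and composing the coefficients with $F$. The Piola
identity for the cofactors of $dF$ gives
\begin{equation}\label{eq:piola}
\int(\partial_i^Fg)\det dF\,dx=0,\qquad g\in C_0^\infty(Q).
\end{equation}
Hence, if the dot denotes the bilinear product, the form associated
with $L^F$ is
$$
B_F(v,\varphi)=\int_Q\Big[\sum A_{ik}(F)\partial_k^Fv\cdot
\partial_i^F\overline\varphi+\Big(\sum A_i(F)\partial_i^Fv+A_0(F)v\Big)
\cdot\overline\varphi\Big]\det dF\,dx .
$$
We call $F$ \emph{coercive} if
$\re B_F(\varphi,\varphi)\ge c\|\varphi\|_{H^1}^2$ on $H^1_0(Q)$ for
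some $c>0$. Fix $v^0\in H^1(Q)$. For a coercive $F$ there is a unique
$v_F\in v^0+H_0^1(Q)$ with $L^Fv_F=0$. It is smooth in $Q$, because
coercivity implies ellipticity.

\begin{lemma}\label{lem:def}
Let $F_\sigma$ be a smooth family of coercive contours, depending on a
real parameter and equal to the identity outside a fixed compact
subset of $Q$. Write $v_\sigma=v_{F_\sigma}$.
\begin{itemize}
\item[(i)] For every smooth path $x_\sigma$ in $Q$,
$$
\frac{d}{d\sigma}\big[v_\sigma(x_\sigma)\big]=\sum_i
(\partial_i^{F_\sigma}v_\sigma)(x_\sigma)\,
\frac{d}{d\sigma}\big[F_{\sigma,i}(x_\sigma)\big].
$$
\item[(ii)] If $h$ is holomorphic in $\mathcal U$, then
$\int_Qv_\sigma\,h(F_\sigma)\det dF_\sigma\,dx$ does not depend on
$\sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
The map $\sigma\mapsto v_\sigma$ is smooth with values in $H^1(Q)$. By
interior elliptic estimates, $v_\sigma(x)$ is smooth in $(\sigma,x)$.
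The same holds with several parameters.

Let $Y=\partial_\sigma-\sum_i(\partial_\sigma F_i)\partial_i^F$. The
complex vector fields $Y,\partial_1^F,\dots,\partial_\nu^F$ form the
frame dual to the closed forms $d\sigma,dF_1,\dots,dF_\nu$, so they
commute. Moreover $Y$ annihilates every holomorphic function of $F$.
Thus $Y$ commutes with $L^F$, and $L^FYv=0$. Since $Yv\in H^1_0(Q)$
for each $\sigma$, we get $Yv=0$.

Assertion (i) follows, because
$\partial_k=\sum_i(\partial_kF_i)\partial_i^F$. The function
$g=v\,h(F)$ also satisfies $Yg=0$, whence
$$
\partial_\sigma(g\det dF)=\sum_i\partial_i^F(g\,\partial_\sigma F_i)
\det dF .
$$
Now (ii) follows from \eqref{eq:piola}.
\end{proof}

\section{Proof of Theorem \ref{th:suff}}\label{sec:suff}

Let $p=0$, and normalize the Lipschitz field $T$ so that its
$t$-component is $1$. By the Cauchy--Kovalevskaya theorem we may assume
that $Pu=0$. Then $u$ is smooth near the closure of
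$$
Q=\{|x|<\rho,\ |t|<\delta\},\qquad \delta\le\rho ,
$$
if $\rho$ is small. By the Poincar\'e inequality in $x$, the lower
order terms can be absorbed for small $\rho$:
\begin{equation}\label{eq:coerc}
\re\langle P\varphi,\varphi\rangle\ge c\big(\|\varphi\|^2+
\|\nabla_x\varphi\|^2+\|b\,\partial_t\varphi\|^2\big),
\qquad\varphi\in C_0^\infty(Q).
\end{equation}
Since the origin is an isolated zero in its leaf, we may choose $\rho$
and then $\delta$ so that
\begin{equation}\label{eq:ann}
b(x,t)\neq0\quad\text{for }\rho/2\le|x|\le\rho,\ |t|\le\delta .
\end{equation}

For small $\eps>0$ we apply Section \ref{sec:cont} to
$L=P+\eps^2D_t^2$ with $v^0=u$. Put $\beta=|b|+\eps$ and
$$
\|\varphi\|_\eps=\|\varphi\|+\|\nabla_x\varphi\|+
\|\beta\,\partial_t\varphi\| .
$$
All constants below are independent of $\eps$.

Let $T_\eps$ be a mollification of $T$ at scale $\eps$. Its first
derivatives are bounded, its $t$-component is $1$, and
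$|db\,T_\eps|\le C(|b|+\eps)$. Choose
$q=\chi_1(x)\chi_2(t)\in C_0^\infty(Q)$ with $0\le\chi_i\le1$,
$\chi_1=1$ for $|x|\le\rho/2$, and $\chi_2=1$ for $|t|\le\delta/2$.
Define $F_\sigma$ by
$$
\partial_\sigma F_\sigma(x,t)=i\,q(x,t)\,T_\eps(F_\sigma(x,t)),
\qquad F_0=\mathrm{id}.
$$
Gronwall's inequality gives
$$
dF_\sigma=I+O(\sigma),\qquad b(F_\sigma)=b+O(\sigma\beta).
$$
The $t$-component of $F_\sigma$ is $t+i\sigma q$. By \eqref{eq:ann}
its $x$-gradient is $O(\sigma\beta)$, and the corresponding block of
$(dF_\sigma)^{-1}$ has the same bound. Therefore
$$
\partial_{x_i}^{F_\sigma}=\partial_{x_i}+O(\sigma)\nabla_x+
O(\sigma\beta)\partial_t,\qquad
\partial_t^{F_\sigma}=\partial_t+O(\sigma)\nabla_{x,t},
$$
and so
\begin{equation}\label{eq:pert}
|B_{F_\sigma}(v,\varphi)-B_{F_0}(v,\varphi)|\le
C|\sigma|\,\|v\|_\eps\|\varphi\|_\eps .
\end{equation}
By \eqref{eq:coerc} there is $\sigma_0>0$ such that $F_\sigma$ is
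coercive for $|\sigma|\le\sigma_0$, and the solutions
$v_{\eps,\sigma}$ satisfy $\|v_{\eps,\sigma}\|\le C\|u\|_{H^1}$.
Furthermore
$$
B_{F_0}(v_{\eps,0}-u,\varphi)=
-\eps^2\langle\partial_tu,\partial_t\varphi\rangle,
\qquad\varphi\in H^1_0(Q),
$$
so that $\|v_{\eps,0}-u\|\le C\eps$.

For real $w,\eta$ and $\lambda>0$ let
$h(z)=\exp(-i\lambda\eta\cdot z-\lambda(z-w)^2/2)$. First take $w=0$,
$\eta=(0,\pm1)$ and $F=F_{\mp\sigma}$ with $\sigma>0$. Then
$$
\lambda^{-1}\log|h(F)|=-\sigma q-\tfrac12|\re F|^2+\tfrac12|\im F|^2 .
$$
Where $q=1$ this is at most $-\sigma+C\sigma^2$. Elsewhere
$|(x,t)|\ge\delta/2$, and it is at most $-\delta^2/32+C\sigma^2$ for
small $\sigma$. Fix a small $\sigma$. Then $|h(F)|\le e^{-c\lambda}$
on $Q$, and with a smaller $c$ this remains true for $(w,\eta)$ near
$(0,(0,\pm1))$. By Lemma \ref{lem:def}(ii),
$$
\Big|\int_Qv_{\eps,0}\,h\Big|=
\Big|\int_Qv_{\eps,\mp\sigma}\,h(F)\det dF\Big|\le Ce^{-c\lambda}.
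$$
Letting $\eps\to0$ we get the same bound for $\int_Quh$.

By the FBI characterization \cite{Sj82}, the two points $(0;0,\pm1)$
are not in the analytic wave front set of $u$. This set is contained
in $\Char(P)$ by \cite[Theorem 8.6.1]{HI}. Hence $u$ is analytic near
the origin. \qed

\begin{remark}
The bound \eqref{eq:pert} also holds in the presence of mixed terms
$\partial_{x_i}\,g\,b_j\partial_t$. So Theorem \ref{th:suff}, and with
it the inclusion $\mathcal S(P)\subset Z_h\cup E$, holds for every sum
of squares of real analytic fields generating the same module as
$\partial_{x_i}$, $b_j\partial_t$. The proof of Theorem \ref{th:nec}
does use the absence of mixed terms.
\end{remark}

\section{Reduction to a Finite System}\label{sec:sys}

We begin the proof of Theorem \ref{th:nec}. The set where $G^s$
hypoellipticity fails is closed, so it is enough to consider a dense
set of points of $\gamma$.

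Note that $d\ge2$. Locally we may assume that
$\gamma=\{x'=0,\ t=0\}$, where $x=(x',y)$. Put $b^0=b(\cdot,0)$ and
apply Proposition \ref{prop:lip} to $b^0$. Outside a discrete subset
of $\gamma$, the step equals $r$ and $\gamma$ lies locally in one set
of the partition. Take such a point as the origin. After a linear
change of $x$ preserving the axis, $(a_{ik}(0))=I$. We have a
Lipschitz field $T=(T',1)$ for $b^0$, and near $0\in\C^d$
\begin{equation}\label{eq:T}
|T'(z)|\le C|z'|,\qquad |b^0(z)|\le C|z'|^{r-1},\qquad
|db^0(z)|\le C|z'|^{r-2}.
\end{equation}

Let $Q=\{|x|<\rho_0,\ y>0\}$ with $\rho_0$ small. For large $\tau$ set
$$
m=\tau^{1/r},\qquad
\|v\|_\tau=\|\nabla v\|+\tau\|b^0v\|+m\|v\| .
$$
Some derivative of $b^0$ of order $r-1$ does not vanish on
$\overline Q$. Lemma \ref{lem:FP} therefore gives
\begin{equation}\label{eq:sub}
m\|\varphi\|\le C\big(\|\nabla\varphi\|+\tau\|b^0\varphi\|\big),
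\qquad\varphi\in H^1_0(Q).
\end{equation}

We replace $t$ and $D_t$ by matrices. Let $\eps>0$ be a small constant,
$J=\lfloor\eps^2m\rfloor$ and $\ell=\sqrt m/\tau$. With $H_k$ the
normalized Hermite functions, put
$$
h_k(t)=\ell^{-1/2}e^{i\tau t}H_k(t/\ell),\qquad
\iota\colon\C^{J+1}\to L^2(\R),\quad \iota U=\sum_{k=0}^JU_kh_k .
$$
The matrices $\bt=\iota^*t\,\iota$ and $\bD=\iota^*D_t\iota$ are
Hermitian and tridiagonal. Let $W=\diag(e^k)_{0\le k\le J}$. The
recurrence relations of the $H_k$ give
\begin{equation}\label{eq:tD}
\|\bt\|+\|W\bt W^{-1}\|\le C\eps\frac m\tau,\qquad
\|\bD-\tau\|+\|W\bD W^{-1}-\tau\|\le C\eps\tau .
\end{equation}
Let $\bL$ be the system in the variable $x$ obtained from
\eqref{eq:P} by substituting $\bt$, $\bD$ for $t$, $D_t$, keeping the
order of the factors.

By \eqref{eq:tD}, $b_j(x,\bt)=b_j^0(x)+O(\eps m/\tau)$, and likewise
after conjugation by $W$. So the forms of both $\bL$ and $W\bL W^{-1}$
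differ from
$$
\int_Q\sum a_{ik}(x,0)\partial_kv\cdot\partial_i\overline\varphi
+\tau^2|b^0|^2\,v\cdot\overline\varphi
$$
by at most $C(\eps+m^{-1})\|v\|_\tau\|\varphi\|_\tau$. Using
\eqref{eq:sub}, we fix $\eps\le1/(4e)$ so small that both forms are
coercive for $\|\cdot\|_\tau$, uniformly for large $\tau$, and that
\begin{equation}\label{eq:equiv}
\|\varphi\|_\tau\le C\Big(\|\nabla\varphi\|+
\sum_j\|b_j(x,\bt)\bD\varphi\|\Big),\qquad
\varphi\in H^1_0(Q;\C^{J+1}).
\end{equation}

Take $\psi\in C_0^\infty(\R^d)$ with $\psi(0)=1$, and let
$v^0=(\psi(mx),0,\dots,0)$. By \eqref{eq:T},
$\|v^0\|_\tau\le Cm^{1-d/2}$. Let $U\in v^0+H_0^1(Q)$ solve $\bL U=0$.

\begin{lemma}\label{lem:low}
We have $\|WU\|_\tau\le Cm^{1-d/2}$. There is $\delta\in(0,1)$,
independent of $\tau$, such that $|U_0(0,y)|\ge1/2$ for
$0\le y\le2\delta/m$.
\end{lemma}

\begin{proof}
The first bound holds because $WU$ solves the conjugated system and
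$Wv^0=v^0$. In the variable $X=mx$ the system $m^{-2}\bL$ is uniformly
strongly elliptic. By \eqref{eq:T} and \eqref{eq:tD} its coefficients
are bounded, with all derivatives, on $|X|\le2$, and the rescaled
solution is bounded in $H^1$. The $L^2$ estimates up to the boundary
and the Sobolev embedding have constants independent of the size of
the system. They give $|\nabla U|\le Cm$ for $|x|\le1/m$. Since
$U_0(0)=1$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:small}
Assume that $P$ is $G^s$ hypoelliptic at the origin for some $s<r$,
and that $\rho_0$ is small. Then for every compact $K\subset Q$ and
all large $\tau$,
$$
\sup_K|U|\le e^{-\eps^2m/3}.
$$
\end{lemma}

\begin{proof}
Let $I=(-\delta_0,\delta_0)$ with $\delta_0$ small, and let
$u=\iota U$. We first show that $u$ is almost a solution.

For $X\in\C^{J+1}$, both $(t\iota-\iota\bt)X$ and
$(D_t\iota-\iota\bD)X$ have the form $O(\tau)X_Jh_{J+1}$, and
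$|X_J|\le e^{-J}|WX|$. If $f$ is a coefficient of $P$, then on $I$
$$
f(x,t)\iota-\iota f(x,\bt)=\frac1{2\pi i}\oint_{|w|=2\delta_0}
\frac{f(x,w)}{w-t}\,(t\iota-\iota\bt)(w-\bt)^{-1}\,dw .
$$
By \eqref{eq:tD} this operator maps $X$ to a function of $H^1(I)$ norm
at most $\tau^Ce^{-J}|WX|$. Together with Lemma \ref{lem:low} this
yields
$$
Pu=Pu-\iota\bL U=g_0+\sum\partial_{x_i}g_i,\qquad
\|g_i\|_{L^2(Q\times I)}\le\tau^Ce^{-J}.
$$
By \eqref{eq:coerc} and the Lax--Milgram lemma there is $v$ with
$Pv=Pu$ in $Q\times I$ and $\|v\|\le\tau^Ce^{-J}$. The null solution
$u-v$ is bounded in $L^2$. By Lemma \ref{lem:baire} it satisfies $G^s$
estimates on $K\times\frac12I$, uniformly in $\tau$.

Next, the recurrence relations give
$\|\omega^JH_k(\omega)\|\le(4J)^{J/2}$ for $k\le J$. So the norm of
$H_k$ on $|\omega|>2e\sqrt J$ is at most $e^{-J}$, and the same is
true of its unitary Fourier transform. Since $\eps\le1/(4e)$,
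$$
\|h_k\|_{L^2(|t|>\delta_0/4)}+
\|\widehat h_k\|_{L^2(|\eta|<\tau/2)}\le Ce^{-J},\qquad k\le J .
$$
Now $U_k(x)=\int u(x,t)\overline{h_k(t)}\,dt$. Applying Lemma
\ref{lem:pair} to $u-v$ we obtain
$$
\|U\|_{L^2(K)}\le\tau^C\big(e^{-J}+e^{-c_K\tau^{1/s}}\big).
$$
As $s<r$, this is at most $e^{-J/2}$ for large $\tau$. Use this on a
slightly larger compact set. Interior estimates for $\bL$ on balls of
radius $1/\tau$ then give the pointwise bound, at the cost of a power
of $\tau$.
\end{proof}

\section{Holomorphic Extension Along the Arc}\label{sec:ext}

For $\zeta=\zeta_1+i\zeta_2$ with $\zeta_1>0$ put
$S=1+|\zeta_2|/\zeta_1$. Let
$$
\mathcal D=\{\zeta\mid \delta/m<\zeta_1<\rho_1,\
|\zeta_2|<\zeta_1^{9/10}\}.
$$
In $\mathcal D$ we have $S\le2\zeta_1^{-1/10}$.

\begin{proposition}\label{prop:ext}
There are $\rho_1,C>0$, independent of $\tau$, such that
$y\mapsto U_0(0,y)$ extends to a holomorphic function $g$ on
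$\mathcal D$ with $|g|\le CS^{2d+3}$.
\end{proposition}

\begin{proof}
\emph{The contours.} Mollify $T$ at scale $1/\tau$, and subtract from
the first $d-1$ components their values at $(0,z_d)$. We get a smooth
field $T_\tau=(T'_\tau,1)$, with uniformly bounded first derivatives,
such that
$$
|T'_\tau(z)|\le C|z'|,\qquad
|db^0\,T_\tau|\le C(|b^0|+\tau^{-1}).
$$
Choose real functions $\chi\in C_0^\infty(|x'|<1)$ and
$\kappa\in C_0^\infty(0,2)$ with $\chi(0)=\kappa(1)=1$. For
$\zeta\in\mathcal D$ put
$$
q(x)=i\zeta_2\,\chi(x'/\sqrt{\zeta_1})\,\kappa(y/\zeta_1).
$$
Let $F_\zeta(x)$ be the value at time $1$ of the solution of
$\dot z=q(x)T_\tau(z)$, $z(0)=x$. With $x_\zeta=(0,\zeta_1)$ we have
\begin{equation}\label{eq:hit}
F_\zeta(x_\zeta)=(0,\zeta).
\end{equation}
We also need small translates of $F_\zeta$. Let
$\psi_1\in C_0^\infty(|X|<1/2)$ equal $1$ for $|X|\le1/4$, and let
$c_*$ be a small constant. Set
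$$
F=F_{\zeta,w}=F_\zeta+w\,\psi_1\big(m(x-x_\zeta)/\delta\big),\qquad
w\in\C^d,\quad|w|<R:=\frac{c_*}{S^3m}.
$$
This map is the identity outside
$Q_\zeta=\{|x'|<\sqrt{\zeta_1},\ 0<y<2\zeta_1\}$.

\emph{Coercivity.} Let $\vartheta=S\sqrt{\zeta_1}+c_*S^{-3}$. Then
$m^{-1}\le C\vartheta$, and
$S^3\vartheta\le16\rho_1^{1/10}+c_*$ is as small as we wish. We have
$$
|q|\le CS\zeta_1,\qquad|\nabla_{x'}q|\le CS\sqrt{\zeta_1},\qquad
|\partial_yq|\le CS,
$$
and $|z'|\le C|x'|$ along the flow. The last component of $F_\zeta$ is
$y+q$. A derivative $Y=\partial_kz$ solves
$\dot Y=(\partial_kq)T_\tau+q\,dT_\tau\,Y$. Hence $|Y|\le CS$, and its
first $d-1$ components change by $O(S\sqrt{\zeta_1}+S^2\zeta_1)$. The
translation adds $O(mR)$ to $dF$. Thus on $Q_\zeta$
$$
dF=\diag(1,\dots,1,\omega)+O(\vartheta),\qquad\omega=1+\partial_yq .
$$
Here $\re\omega=1$ and $1\le|\omega|\le CS$. It follows that
$$
(dF)^{-1}=\diag(1,\dots,1,\omega^{-1})+O(\vartheta),\qquad
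\det dF=\omega\,(1+O(\vartheta)).
$$
Since $\|\bt\|\le C/m$, also $a_{ik}(F,\bt)=\delta_{ik}+O(\vartheta)$
on $Q_\zeta$.

By Gronwall's inequality,
$|b^0(F_\zeta)-b^0|\le C\vartheta(|b^0|+\tau^{-1})$. The translation
acts only where $|z'|\le C/m$. By \eqref{eq:T} it changes $\tau b^0$
by at most $C\tau Rm^{2-r}\le C\vartheta m$. Finally, the
$z$-derivative of $b(z,\bt)-b^0(z)$ is $O(m/\tau)$. Altogether
$$
\tau\,\|b_j(F,\bt)-b_j(x,\bt)\|\le C\vartheta\,(\tau|b^0(x)|+m).
$$
Consequently the part of $B_F(v,\varphi)$ coming from $Q_\zeta$ equals
$$
\int_{Q_\zeta}\omega^{-1}\partial_yv\cdot\partial_y\overline\varphi
+\omega\Big(\nabla_{x'}v\cdot\nabla_{x'}\overline\varphi+
\sum_jb_j(x,\bt)\bD v\cdot\overline{b_j(x,\bt)\bD\varphi}\Big)
$$
up to an error $O(S\vartheta)\|v\|_\tau\|\varphi\|_\tau$, which
includes the lower order terms. We used here that $b_j(x,\bt)$ and
$\bD$ are Hermitian. Outside $Q_\zeta$ the integrand is the undeformed
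one. Since $\re\omega=1$ and $\re\omega^{-1}\ge cS^{-2}$,
\eqref{eq:equiv} gives
$$
\re B_F(\varphi,\varphi)\ge(cS^{-2}-CS\vartheta)\|\varphi\|_\tau^2
\ge\tfrac c2S^{-2}\|\varphi\|_\tau^2,\qquad\varphi\in H^1_0(Q),
$$
once $\rho_1$ and $c_*$ are fixed small enough. Also
$|B_F(v,\varphi)|\le CS\|v\|_\tau\|\varphi\|_\tau$. Hence the solution
$v_{\zeta,w}$ on the contour $F_{\zeta,w}$, with boundary datum $v^0$,
satisfies
\begin{equation}\label{eq:L2}
\|v_{\zeta,w}\|\le m^{-1}\|v_{\zeta,w}\|_\tau\le CS^3m^{-d/2}.
\end{equation}

\emph{The extension.} Let $g(\zeta)$ be the component of index $0$ of
$v_{\zeta,0}(x_\zeta)$. By Lemma \ref{lem:def}(i) and \eqref{eq:hit},
$dg$ is a multiple of $d\zeta$, so $g$ is holomorphic. For real
$\zeta$ the contour is the identity, and $g(\zeta)=U_0(0,\zeta)$.

It remains to pass from \eqref{eq:L2} to a pointwise bound. Fix
$\zeta$ and let $|x-x_\zeta|\le cR/S$ with $c$ small. Then
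$F_{\zeta,w}(x)=F_\zeta(x)+w$, so $w\mapsto v_{\zeta,w}(x)$ is
holomorphic by Lemma \ref{lem:def}(i). The vector
$w(x)=F_\zeta(x_\zeta)-F_\zeta(x)$ satisfies $|w(x)|\le R/2$, and
$F_{\zeta,w(x)}(x)$ does not depend on $x$. By the same lemma,
$v_{\zeta,w(x)}(x)=v_{\zeta,0}(x_\zeta)$. The mean value inequality
gives
$$
|g(\zeta)|^2\le CR^{-2d}\int_{|w|<R}|v_{\zeta,w}(x)|^2\,dw .
$$
Averaging over these $x$ and using \eqref{eq:L2}, we find
$$
|g(\zeta)|^2\le C(S/R)^dS^6m^{-d}\le CS^{4d+6}.\qedhere
$$
\end{proof}

\section{End of the Proof of Theorems \ref{th:nec} and \ref{th:main}}
\label{sec:end}

\begin{proof}[Proof of Theorem \ref{th:nec}]
Suppose that $P$ is $G^s$ hypoelliptic at the origin, with $s<r$. On
$\mathcal D$ we have $S\le C|1+m\zeta|$. So
$$
G(\zeta)=g(\zeta)(1+m\zeta)^{-2d-3}
$$
is bounded there by a constant $C_0\ge1$ independent of $\tau$.

For small $w$ with $\re w>0$ we have
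$\re(w-w^{11/10})\ge c|w|^{11/10}$. Indeed, the second term gives this
bound when $|\arg w|$ is close to $\pi/2$, and the first term dominates
otherwise. Since $\frac{11}{10}\cdot\frac9{10}<1$, the map
$$
\Phi(w)=\delta/m+w-w^{11/10}
$$
sends a fixed half disc $\{\re w>0,\ |w|<\rho_2\}$ into $\mathcal D$
for large $\tau$.

Let $0<3\rho<\rho_2$. By Lemma \ref{lem:low},
$|G(\Phi(\delta/m))|\ge c_1>0$. By Lemma \ref{lem:small},
$|G\circ\Phi|\le e^{-\eps^2m/3}$ on $[\rho,2\rho]$ for large $\tau$.
Consider the half disc of radius $3\rho$, slit along $[\rho,2\rho]$.
By scaling and Hopf's lemma, the harmonic measure of the slit seen
from $\delta/m$ is at least $c_2\delta/(m\rho)$, with $c_2$ an
absolute constant. The maximum principle for $\log|G\circ\Phi|$ gives
$$
\log c_1\le\log C_0-\frac{c_2\,\delta\,\eps^2}{3\rho}.
$$
None of the constants depends on $\rho$, so this is false for small
$\rho$.
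\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The step is at least $2$ on $Z$. Theorem \ref{th:nec} with $s=1$
therefore gives $Z_h\subset\mathcal S(P)$.

Let $E$ be the set of points of $Z\setminus Z_h$ at which $b$ has no
Lipschitz field with nonzero $t$-component. Apply Proposition
\ref{prop:lip} in a small complex ball $B$ centered at a point of
$\Omega$. Split $Z\cap B$ into finitely many connected real analytic
manifolds $M$, each contained in one set of the partition, such that
$t|_M$ has constant rank. If the level sets of $t|_M$ have positive
dimension, then $M\subset Z_h$. If $M$ is a curve on which $dt\ne0$,
then it does not meet $E$. The remaining $M$ are finitely many points.
So $E$ is locally finite in $\Omega$.

By the curve selection lemma, a point of $Z\setminus Z_h$ is an
isolated zero of $b$ in its leaf. Thus at each point of the open set
$\Omega\setminus(Z_h\cup E)$ either $P$ is elliptic or Theorem
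\ref{th:suff} applies. Hence $\mathcal S(P)\subset Z_h\cup E$.
\end{proof}

\section{Proof of Theorem \ref{th:vert}}\label{sec:vert}

Suppose that the set of those $\lambda$ is not polar. Countable unions
of polar sets are polar. So there are a bounded nonpolar set $\Lambda$
and a small ball $B$ centered at the origin such that the estimate of
Lemma \ref{lem:baire} holds for $P_0+\lambda$, $\lambda\in\Lambda$, on
the pair $\frac12\overline B\subset B$, with one and the same constant.

We extend $P_0$ from $B$ to $\R^n$, $n=d+1$. Replace $b$ with
$(\psi b,1-\psi)$, where $\psi$ is a cutoff with small support, equal
to $1$ on $B$, and keep the names $b$ and $V$. Extend $(a_{ik})$ as a
smooth positive definite matrix, constant at infinity. Let $A$ be the
Friedrichs realization of the resulting operator. Its step is at most
$r$ everywhere.

Choose $\theta'$ with $1-1/s<\theta'<\theta$, and for large $\tau$ put
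$$
m=\tau^{1/r},\qquad\sigma=\tau^{-\theta'}.
$$
Note that $\tau\sigma\ge m$. Let $\eps>0$ be small. Let $\Pi$ be the
Fourier multiplier $\pi_0(D_{x,t}/\tau)$, where $0\le\pi_0\le1$ is
smooth, equals $1$ on the ball of radius $\eps$, and is supported in
the ball of radius $2\eps$. The sharp subelliptic estimate \cite{RS}
reads
$$
\|v\|_{H^{1/r}}^2\le C(\langle Av,v\rangle+\|v\|^2).
$$
It implies
$$
\widetilde A:=A+m^2\Pi\ge c_\eps m^2 .
$$
So $H=m^2\widetilde A^{-1}$ is positive and uniformly bounded.

Let $u_0$ be the normalization in $L^2$ of
$\psi(mx,0)\,k(\tau t)e^{-\tau t^2}$, where
$0\ne\widehat k\in C_0^\infty(1,2)$. Since $|b|\le C(|x|^{r-1}+|t|)$,
\begin{equation}\label{eq:u0}
\langle\widetilde Au_0,u_0\rangle\le Cm^2 .
\end{equation}
The norm of $u_0$ outside any fixed neighborhood of $t=0$ is
$O(e^{-c\tau})$. So is the norm of its part with $t$-frequencies below
$\tau/2$.

\begin{lemma}\label{lem:loc}
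If $\eps$ is small, then $\|\Pi He^{i\varsigma H}u_0\|=O(\tau^{-\infty})$
uniformly for $0\le\varsigma\le\tau\sigma\log\tau$.
\end{lemma}

\begin{proof}
Let $\lambda\in\Lambda$, $\|\varphi\|=1$, and
$v=(\widetilde A+\lambda)^{-1}\Pi\varphi$. On $B$ we have
$(P_0+\lambda)v=\Pi(\varphi-m^2v)$. The derivative $\partial^\alpha$
of the right hand side is bounded by
$$
C\tau^{n/2}(2\eps\tau)^{|\alpha|}\le
C\tau^{n/2}e^{ns(2\eps\tau)^{1/s}}\alpha!^s .
$$
Lemmas \ref{lem:baire} and \ref{lem:pair} give
$$
|\langle v,u_0\rangle|\le
C\tau^{n/2}\exp\big(ns(2\eps\tau)^{1/s}-c\tau^{1/s}\big),
$$
with $c$ independent of $\eps$. Fix $\eps$ small. By duality, the
subharmonic function
$$
\phi(\lambda)=\log\|\Pi(\widetilde A+\lambda)^{-1}u_0\|
$$
is at most $-c\tau^{1/s}$ on the closure $K$ of
$\{\overline\lambda\mid\lambda\in\Lambda\}$. It is negative on the disc
$|\lambda|\le2R$, where $R=c_\eps m^2/4$.

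The compact set $K$ has positive capacity, so the potential
$\int\log|\lambda-\mu|^{-1}d\nu(\mu)$ of its equilibrium measure $\nu$
is bounded above \cite{Ran}. The Green potential of $\nu$ in the disc
of radius $2R$ is then at most $C\log R$ everywhere, and at least
$c>0$ on $|\lambda|=R$. By the maximum principle,
$\phi\le-c\tau^{1/s}/\log\tau$ on $|\lambda|=R$. Cauchy's inequalities
give
$$
\|\Pi H^ju_0\|\le C^jm^2e^{-c\tau^{1/s}/\log\tau},\qquad j\ge1 .
$$
Now sum the exponential series and use $1-\theta'<1/s$.
\end{proof}

For $\varsigma$ in this range write $u=e^{i\varsigma H}u_0$ and
$v=Hu$. By \eqref{eq:u0},
$\|v\|=\|Hu_0\|\ge m^2/\langle\widetilde Au_0,u_0\rangle\ge c$. Also
$\widetilde Av=m^2u$. Therefore
\begin{equation}\label{eq:v}
c\le\|v\|\le C,\qquad\|Av\|\le Cm^2,\qquad
\|\nabla_xv\|+\|bD_tv\|\le Cm .
\end{equation}
We use the semiclassical calculus \cite{Zw}. Let
$\chi=\chi_0(D_t/\tau)$, where $\chi_0\in C_0^\infty(-\eps/2,\eps/2)$
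equals $1$ on $[-\eps/3,\eps/3]$. On the support of the symbol of
$\chi$, outside the ball of radius $3\eps/4$, the operator
$\tau^{-2}A$ is elliptic. Inside that ball $\pi_0=1$. Hence
\eqref{eq:v} and Lemma \ref{lem:loc} give
\begin{equation}\label{eq:chi}
\|\chi v\|\le Cm^2/\tau^2 .
\end{equation}

Take $\varphi_0\in C_0^\infty(\R)$ with $0\le\varphi_0\le1$ and
$\varphi_0=1$ on $[-1,1]$. Put $\varphi=\varphi_0(t/\sigma)$.

\begin{lemma}\label{lem:pot}
We have $cm\le\tau\|\varphi bv\|\le\tau\|bv\|\le Cm$.
\end{lemma}

\begin{proof}
Write $\tau(1-\chi)=k_0(D_t/\tau)D_t$, where
$k_0(\eta)=(1-\chi_0(\eta))/\eta$. The operator
$[b,k_0(D_t/\tau)]D_t$ is uniformly bounded. So the upper bound follows
from \eqref{eq:v} and \eqref{eq:chi}.

Let $|t|\ge\sigma$. By \eqref{eq:loj}, at each point near the origin
there is $\alpha$, $|\alpha|\le r-2$, such that
$$
|\partial_x^\alpha b|\ge c\,m^{-(r-1-|\alpha|)\theta'/\theta}.
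$$
Thus the hypothesis of Lemma \ref{lem:FP} holds with $k=r-1$ and
$\mu=m^{1+(1-\theta'/\theta)/r}$. It holds for the extended $b$ at all
$x$: use Leibniz' formula where $\psi\ge1/2$, and $|b|\ge1/2$
elsewhere. Integrating in $t$ we get
$\|v\|_{L^2(|t|\ge\sigma)}\le Cm/\mu\to0$. Hence $\|\varphi v\|\ge c$.

Now apply Lemma \ref{lem:FP} to $\varphi v$, with $k=r-1$, with
$\mu=Mm$, and with $M^r\tau$ in place of $\tau$. We get
$cMm\le C(m+M^r\tau\|\varphi bv\|)$. A large fixed $M$ gives the lower
bound.
\end{proof}

We conclude with a positive commutator argument in the spirit of
Mourre \cite{Mou}. Let $f=f_0(t/\sigma)$ with $f_0'=\varphi_0^2$. Let
$g=g_0(D_t/\tau)$, where $g_0$ is smooth, odd, nondecreasing, and equal
to $1$ on $[\eps/4,\infty)$. The self-adjoint operator
$\mathcal A=(fg+gf)/2$ is uniformly bounded and preserves the form
domain of $A$. By Lemma \ref{lem:loc},
\begin{equation}\label{eq:heis}
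\begin{aligned}
m^2\frac d{d\varsigma}\langle\mathcal Au,u\rangle
&=\langle i[\widetilde A,\mathcal A]v,v\rangle\\
&=\re\langle i[A,f]gv,v\rangle+\re\langle if[A,g]v,v\rangle
+O(\tau^{-\infty}).
\end{aligned}
\end{equation}

Consider the second term. We have
$$
[A,g]=\sum D_i[a_{ik},g]D_k+D_t[V,g]D_t,\qquad
\|[a_{ik},g]\|\le C/\tau .
$$
Since $\chi_0=1$ near the compact support of $g_0'$, the operator
$D_t[V,g]D_t$ has norm $O(\tau)$. It becomes $O(\tau^{-\infty})$ when
composed with $1-\chi$. By \eqref{eq:v} and \eqref{eq:chi}, the second
term in \eqref{eq:heis} is $O(m^2/\tau)$.

For the first term put $\beta_j=\varphi b_j$. Then
$i[A,f]=2\sigma^{-1}\sum_j\beta_jD_t\beta_j$, and
$$
\langle\beta_jD_t\beta_jgv,v\rangle=
\langle D_tg\,\beta_jv,\beta_jv\rangle+
\langle D_t[\beta_j,g]v,\beta_jv\rangle .
$$
As $\partial_t^k\beta_j=O(\sigma^{-k})$, the calculus in $t$ applies
with the small parameter $(\tau\sigma)^{-1}\le\tau^{-1/r}$. It shows
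that $\|D_t[\beta_j,g]\|\le C/\sigma$, and that
$$
D_t[\beta_j,g](1-\chi)=O(\tau^{-\infty}),\qquad
\mathbf 1_{\{|D_t|\le\eps\tau/4\}}\,\beta_j(1-\chi)=O(\tau^{-\infty}).
$$
The multiplier $D_tg$ is nonnegative, and it is at least $\eps\tau/4$
where $|D_t|\ge\eps\tau/4$. Using \eqref{eq:chi} and Lemma
\ref{lem:pot} we obtain
$$
\re\sum_j\langle\beta_jD_t\beta_jgv,v\rangle\ge
\frac{\eps\tau}4\|\varphi bv\|^2-C\frac{m^4}{\tau^3}
-C\frac{m^3}{\sigma\tau^3}\ge c\,\frac{m^2}\tau .
$$
Since $\sigma\to0$, \eqref{eq:heis} now gives
$$
\frac d{d\varsigma}\langle\mathcal Au,u\rangle\ge\frac c{\tau\sigma},
\qquad0\le\varsigma\le\tau\sigma\log\tau .
$$
Integrating, $c\log\tau\le2\|\mathcal A\|\le C$. This is impossible
for large $\tau$, and the theorem is proved. \qed

\appendix

\section{Two Gevrey Estimates}

\begin{lemma}\label{lem:baire}
Let $\omega$ be an open set on which $Pv\in G^s$ implies $v\in G^s$,
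and let $K\subset\omega$ be compact. There is $C$ such that, if
$v\in L^2(\omega)$ and $|\partial^\alpha Pv|\le M\alpha!^s$ on
$\omega$ for all $\alpha$, then
$$
\sup_K|\partial^\alpha v|\le C^{|\alpha|+1}\alpha!^s(M+\|v\|).
$$
\end{lemma}

\begin{proof}
These functions form a Banach space, normed by $\|v\|$ plus the best
$M$. Fix an open set $\omega'$ with $K\subset\omega'\Subset\omega$.
For $k=1,2,\dots$ consider the set of $v$ such that
$\|\partial^\alpha v\|_{L^\infty(\omega')}\le k^{|\alpha|+1}\alpha!^s$
for all $\alpha$. These sets are closed, convex and symmetric, and
they cover the space. By Baire's theorem one of them contains a ball
centered at $0$.
\end{proof}

\begin{lemma}\label{lem:pair}
Assume that $|w^{(k)}(t)|\le MC^kk!^s$ for $|t|<2\delta$ and all $k$.
Then for $h\in L^2(\R)$ and $\tau\ge1$,
$$
\Big|\int_{|t|<2\delta}w\overline h\Big|\le C'M\Big(
e^{-c\tau^{1/s}}\|h\|+\|h\|_{L^2(|t|>\delta)}+
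\|\widehat h\|_{L^2(|\eta|<\tau/2)}\Big),
$$
where $C'$ and $c>0$ depend only on $C$, $\delta$, $s$.
\end{lemma}

\begin{proof}
Choose $\chi_k\in C_0^\infty(-2\delta,2\delta)$, equal to $1$ on
$[-\delta,\delta]$, with $|\chi_k^{(j)}|\le(C_1k)^j$ for $j\le k$; see
\cite[Section 1.4]{HI}. Then $\|(\chi_kw)^{(k)}\|\le MC_2^{k+1}k^{sk}$.
So the norm of $\widehat{\chi_kw}$ on $|\eta|\ge\tau/2$ is at most
$CM(2C_2k^s/\tau)^k$. Take for $k$ the integer part of
$(\tau/(2eC_2))^{1/s}$ and apply Parseval's formula to $\chi_kw$ and
$h$. The function $(1-\chi_k)w$ accounts for the middle term.
\end{proof}

\section{A Poincar\'e Type Inequality}

The following is an elementary case of the Fefferman--Phong
uncertainty principle \cite{Fef}.

\begin{lemma}\label{lem:FP}
Let $b\colon\R^d\to\R^N$ be smooth with bounded derivatives, $k\ge0$
and $c>0$. Let $\tau,\mu>0$, with $\tau\mu^{-k-2}$ small enough. If
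$w\in H^1(\R^d)$ and
$$
\max_{|\alpha|\le k}\tau\mu^{-|\alpha|-1}|\partial^\alpha b|\ge c
\quad\text{on }\supp w,
$$
then $\mu\|w\|\le C(\|\nabla w\|+\tau\|bw\|)$. The constants depend
only on $d$, $N$, $k$, $c$ and on the bounds for $b$.
\end{lemma}

\begin{proof}
Cover $\supp w$ with balls of radius $1/\mu$, centered in $\supp w$
and with bounded overlap. Rescale one of them to the unit ball. Then
$\tau b/\mu$ becomes $p+O(\tau\mu^{-k-2})$, where $p$ is a polynomial
map of degree at most $k$ whose norm is bounded below.

On the unit ball $\|w\|\le C(\|\nabla w\|+\|pw\|)$. It suffices to
check this for $p$ of norm one. If it failed, Rellich's theorem would
give a nonzero constant $w$ and a nonzero $p$ with $pw=0$. Absorb the
remainder, scale back, and sum over the balls.
\end{proof}

\end{document}
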